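\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1} }

\begin{document}
\title{THE SHAPE OF THE INFINITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask where a $p$-superparabolic function can be infinite. Outside a set of parabolic capacity zero, every infinity casts a shadow: a whole time slice if $p>2$, a half-line into the future if $1<p<2$. The size of the exceptional set is optimal. For $p>2$ we determine exactly which sets occur as $\{v=\infty\}$, and which as the set where $v$ tends to infinity from the future.
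\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sets on which a supersolution of the Evolutionary $p$-Laplace Equation
\begin{equation}\label{equation}
\frac{\partial v}{\partial t}=\nabla\cdot\bigl(|\nabla v|^{p-2}\nabla v\bigr),\qquad 1<p<\infty,
\end{equation}
can be infinite. We work in $\Omega_T=\Omega\times(0,T)$, where $T<\infty$ and $\Omega\subset\Rn$ is open and connected, but not necessarily bounded. The supersolutions are the \emph{$p$-superparabolic functions} of Kilpel\"ainen and Lindqvist \cite{KiL}; see Definition \ref{super}. Three subsets of $\Omega_T$ are attached to such a function:
\begin{align*}
\Xi^{\infty}&=\{(x_0,t_0):\ v(x_0,t_0)=\infty\},\\
\Xi^{\perp}&=\{(x_0,t_0):\ v(x,t)\to\infty\ \text{as}\ (x,t)\to(x_0,t_0),\ t>t_0\},\\
\Xi^{\downarrow}&=\{(x_0,t_0):\ v(x_0,t)\to\infty\ \text{as}\ t\to t_0+\}.
\end{align*}
Always $\Xi^\infty\subset\Xi^\perp\subset\Xi^\downarrow$, and the inclusions can be strict. For instance, the Barenblatt solution is finite everywhere, and its source belongs only to $\Xi^\downarrow$.

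The last two sets were introduced by Kuusi, Lindqvist and Parviainen \cite{KLP}, who discovered a dichotomy for $p>2$. Either $v\in L^s_{loc}$ for all $s<p-1+\frac pn$ (class $\mathfrak B$), or $v\notin L^s_{loc}$ for all $s>p-2$ (class $\mathfrak M$). Kinnunen and Lindqvist \cite{KL2} included the endpoint $s=p-2$. By the Theorema Infinitorum of \cite{KLP}, $v$ is of class $\mathfrak M$ exactly when some time slice of $\Xi^\downarrow$ has positive $n$-dimensional measure, and then the infinities fill that slice.

This criterion inspects one time at a time, so it misses the sets that are large but meet every slice in measure zero. Our first theorem covers all sets and all exponents. The gauge is the parabolic capacity, and by a \emph{null set} we always mean a set of capacity zero.

\begin{thm}[Shadows]\label{shadows}
Let $v$ be $p$-superparabolic in $\Omega_T$. There is a null set $N$ such that every $(x_0,t_0)\in\Xi^\downarrow\setminus N$ has the following property.
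\begin{enumerate}
\item[(i)] If $p>2$, then $\Omega\times\{t_0\}\subset\Xi^\perp$.
\item[(ii)] If $1<p<2$, then $v(x_0,t)=\infty$ for all $t\in(t_0,T)$.
\end{enumerate}
If $p=2$, then $\Xi^\downarrow$ is itself a null set. If $p>2$, then $v$ is of class $\mathfrak M$ if and only if $\capa\Xi^\downarrow>0$.
\end{thm}

A subset of a time slice is a null set precisely when its $n$-dimensional measure vanishes, so (i) contains the Theorema Infinitorum.

The earlier capacitary results concern the smallest of the three sets. That $\capa\Xi^\infty=0$ in class $\mathfrak B$ follows from the level set estimate of Kinnunen, Korte, Kuusi and Parviainen \cite{KKKP}; see Avelin and Saari \cite{AS}, who remark that the one-sided infinities would be the more natural objects. Moring and Scheven \cite{MS} proved that $\capa\Xi^\infty=0$ for all $p>1$, provided that $v$ is sufficiently summable. For $\frac{2n}{n+1}<p<2$, half-lines of infinities appear in the dichotomy of Giri, Kinnunen and Moring \cite{GKM}. Part (ii) needs no summability and includes the subcritical range $p\le\frac{2n}{n+1}$.

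The exceptional set cannot be reduced. In fact it can be prescribed point by point. Call $O\subset\R^{n+1}$ \emph{future open} if for each $(x,t)\in O$ there is $r>0$ with $B(x,r)\times[t,t+r)\subset O$. A countable intersection of such sets is a \emph{future $G_\delta$}.

\begin{thm}[Prescribed infinities]\label{prescribed}
Let $1<p<\infty$ and let $E\subset\Omega_T$ be a null set. Each of the following can be achieved by a non-negative $p$-superparabolic function in $\Omega_T$ that is locally summable to every power:
\begin{enumerate}
\item[(i)] $E\subset\Xi^\infty$;
\item[(ii)] $E=\Xi^\infty$, if $E$ is a $G_\delta$;
\item[(iii)] $E=\Xi^\perp$, if $E$ is a future $G_\delta$;
\item[(iv)] $E=\Xi^\infty=\Xi^\perp=\Xi^\downarrow$, if $E$ is relatively closed.
\end{enumerate}
\end{thm}

For $p>2$ and compactly contained sets, (i) is due to Avelin and Saari \cite{AS}. The point of (ii)--(iv) is the equality. Statement (ii) is the parabolic counterpart of a theorem of Choquet \cite{C}, which Kilpel\"ainen \cite{Ki} extended to the stationary $p$-Laplace equation.

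For slow diffusion we can take class $\mathfrak M$ into account too, and the description becomes complete. For $S\subset(0,T)$, let $S^-$ denote the set of times in $(0,T)$ that are limits of strictly increasing sequences in $S$.

\begin{thm}[Complete description]\label{complete}
Let $p>2$ and $E\subset\Omega_T$.
\begin{enumerate}
\item[(i)] $E=\Xi^\perp$ for some $p$-superparabolic function in $\Omega_T$ if and only if $E$ is a future $G_\delta$ and
$$E=(\Omega\times S)\cup N,$$
where $N$ is a null set and $S$ is relatively closed and nowhere dense in $(0,T)$.
\item[(ii)] $E=\Xi^\infty$ for some $p$-superparabolic function in $\Omega_T$ if and only if $E$ is a $G_\delta$ and
$$\Omega\times S^-\subset E\subset(\Omega\times S)\cup N$$
for some $N$ and $S$ of the same kind.
\end{enumerate}
For functions of class $\mathfrak B$ both statements hold with $S=\emptyset$.
\end{thm}

Finally, one summability exponent serves on both sides of $p=2$.

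\begin{thm}\label{exponent}
Let $p\ne2$. If $v\in L^{|p-2|}_{loc}(\Omega_T)$ is $p$-superparabolic, then $\capa\Xi^\downarrow=0$. For $n\ge2$, no smaller exponent has this property.
\end{thm}

Moring and Scheven \cite{MS} ask whether their summability assumption can be relaxed when $p<2$. In the supercritical range it singles out the Barenblatt class, whose threshold is $\frac np(2-p)$; see \cite{GKM}. For $n\ge2$, Theorem \ref{exponent} answers the question with the optimal exponent.

We do not describe the individual sets $\Xi^\downarrow$, nor the families of half-lines that occur when $p<2$.

The main difficulty in Theorem \ref{prescribed} is that supersolutions cannot be added. As in \cite{AS}, we add the test functions of the capacity instead and solve obstacle problems. Choquet's idea of cutting the set into pieces with very small potentials is then combined with a De Giorgi iteration over cylinders that shrink to a point. The iteration tolerates polynomial losses, so we need neither intrinsic scaling nor the sharp potential estimates behind the Wiener criterion of \cite{AP}.

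\section{Preliminaries}

We write $\A(\xi)=|\xi|^{p-2}\xi$ and $p'=p/(p-1)$. Gradients and divergences are spatial. A function $u\in L^p_{loc}(W^{1,p}_{loc})$ is a \emph{weak supersolution} if $u_t\ge\nabla\cdot\A(\nabla u)$ in the sense of distributions. If equality holds and $u$ is continuous, it is \emph{$p$-parabolic}. The parabolic boundary of $Q=D\times(t_1,t_2)$ is
$$\partial_pQ=(\overline D\times\{t_1\})\cup(\partial D\times[t_1,t_2]).$$

\begin{definition}\label{super}
A function $v:\Omega_T\to(-\infty,\infty]$ is \emph{$p$-superparabolic} if it is lower semicontinuous, is finite in a dense set, and obeys the comparison principle: whenever $Q\Subset\Omega_T$ is a cylinder, $h\in C(\overline Q)$ is $p$-parabolic in $Q$, and $h\le v$ on $\partial_pQ$, then $h\le v$ in $Q$.
\end{definition}

Continuous weak supersolutions obey the comparison principle, and the Dirichlet problem with continuous data is solvable in a cylinder over a ball; see \cite{Db,BBGP}. Test functions that depend on the solution are justified by Steklov averages, as in \cite{Db}. We quote four known results.

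\begin{lemma}[Caccioppoli; \cite{KL1}, \cite{GKM}, {\cite[Section 2]{MS}}]\label{cacc}
If $v\ge1$ is $p$-superparabolic, then $v_k=\min\{v,k\}$, $k\ge1$, is a weak supersolution. For $0<\beta<1$ and $0\le\zeta\in C_0^\infty(\Omega_T)$,
$$\iint v_k^{-1-\beta}|\nabla v_k|^p\zeta^p\le C(p,\beta)\iint\Bigl(v_k^{p-1-\beta}|\nabla\zeta|^p+v_k^{1-\beta}|(\zeta^p)_t|\Bigr).$$
\end{lemma}

\begin{lemma}[Obstacle problem; \cite{KKS}, {\cite[Section 2]{MS}}]\label{obstacle}
Let $Q$ be a bounded cylinder over a ball and $\psi\in C(\overline Q)$. There is a smallest $p$-superparabolic function $u\ge\psi$ in $Q$. It belongs to $C(\overline Q)$, equals $\psi$ on $\partial_pQ$, and is $p$-parabolic in $\{u>\psi\}$.
\end{lemma}

\begin{lemma}[{\cite[Theorems 1--2 and Section 3]{KLP}}]\label{klp}
Let $p>2$ and let $v$ be $p$-superparabolic in $\Omega_T$. Then $v$ is of class $\mathfrak B$ if and only if there is no $t_0\in(0,T)$ with $\Omega\times\{t_0\}\subset\Xi^\perp$. If $t_0$ is such a time, $B\Subset\Omega$ is a ball, and $v\ge0$ in $\overline B\times(t_0,t_1)$, then
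\begin{equation}\label{giant}
v(x,t)\ge\mathfrak U(x)(t-t_0)^{-\frac1{p-2}}\quad\text{in }B\times(t_0,t_1).
\end{equation}
Here $\mathfrak U$ is continuous and positive in $B$ and depends only on $B$ and $p$.
\end{lemma}

\begin{lemma}[Expansion of positivity; {\cite[Chapter 4, Proposition 5.1]{DGV}}]\label{expansion}
Let $1<p<2$ and $0<\alpha<1$. There are $\delta,\eta>0$, depending only on $n,p,\alpha$, with the following property. If $u\ge0$ is $p$-parabolic in a neighbourhood of $\overline{B(y,c_nr)}\times[t,t+\delta L^{2-p}r^p]$ and
$$|\{u(\cdot,t)\ge L\}\cap B(y,r)|\ge\alpha|B(y,r)|,$$
then $u(y,t+\delta L^{2-p}r^p)\ge\eta L$. The constant $c_n$ depends only on $n$.
\end{lemma}

We also need Sobolev's inequality \cite[Chapter I, Proposition 3.1]{Db},
\begin{equation}\label{sobolev}
\iint|w|^{p+\frac{pq}n}\le C\iint|\nabla w|^p\ \Bigl(\esssup_t\int|w|^q\dif x\Bigr)^{\frac pn},
\end{equation}
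for $q\ge1$ and $w$ with zero lateral boundary values.

\paragraph{Capacity.} We use a variant of the variational capacities in \cite{DPP,AKP,MS}. It allows an $L^1$ term in the time derivative, a device familiar from \cite{DPP,AS}. Its null sets are the usual ones, as we verify at the end of Section 5.

\begin{definition}
A \emph{triple} $(\varphi,F,g)$ consists of a smooth function $\varphi\ge0$, a smooth $\Rn$-valued function $F$ and a continuous function $g\ge0$, all compactly supported in $\R^{n+1}$, such that
\begin{equation}\label{triple}
\varphi_t\ge\nabla\cdot F-g.
\end{equation}
Its \emph{size} is $\|\nabla\varphi\|_p+\|F\|_{p'}+\|g\|_1$. For a compact set $K$, $\capa K$ is the infimum of the sizes of the triples with $\varphi\ge1$ on $K$. For an open set we take the supremum over its compact subsets, and for an arbitrary set the infimum over the open sets containing it.
\end{definition}

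Since triples can be added, the capacity is countably subadditive. Integrating \eqref{triple} over $\Rn\times(t,\infty)$ gives
\begin{equation}\label{slice}
\int_{\Rn}\varphi(x,t)\dif x\le\|g\|_1\quad\text{for every }t.
\end{equation}
Hence, by Poincar\'e's inequality in a ball $B$,
\begin{equation}\label{poincare}
\|\varphi(\cdot,t)\|_{L^p(B)}\le C_B\bigl(\|\nabla\varphi(\cdot,t)\|_{L^p(B)}+\|g\|_1\bigr).
\end{equation}
Triples can therefore be \emph{cut off}: if $0\le\zeta\in C_0^\infty(\R^{n+1})$, then
$$(\zeta\varphi,\ \zeta F,\ \zeta g+|F||\nabla\zeta|+\varphi|\zeta_t|)$$
is a triple whose size is at most $C_\zeta$ times the original one.

\section{Examples and Comments}

\paragraph{Time slices.} By \eqref{slice}, $\capa(A\times\{t_0\})$ is at least the outer measure of $A$. On the other hand, the triples $(\chi(x)\omega(t),0,\chi|\omega'|)$, with $\omega$ supported in a very short interval, show that $\capa(B(x,r)\times\{t_0\})\le Cr^n$. Thus $A\times\{t_0\}$ is a null set if and only if $|A|=0$.

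\paragraph{Products.} Let $A\subset\Rn$ and $I\subset\R$ be compact. Suppose that $A$ has positive Sobolev $p$-capacity and that $I$ has positive length. If $\varphi\ge1$ on $A\times I$ and $B\supset A$ is an open ball, then $\|\varphi(\cdot,t)\|_{W^{1,p}(B)}\ge c>0$ for $t\in I$. Integrating and using \eqref{poincare}, we get $\capa(A\times I)>0$. The slices of this set may well have measure zero. For $p>n$, a single point will do as $A$.

\paragraph{A minorant in the whole space.} Let $p>2$ and
\begin{equation}\label{V}
\mathfrak V(x,t)=t^{-\frac p{p-2}}\bigl(c-t|x|^{p'}\bigr),\qquad c=\tfrac{n(p-2)}p(p')^{p-1},
\end{equation}
for $t>0$. This is a $C^1$ function with $\A(\nabla\mathfrak V)=-(p')^{p-1}t^{-\frac{2(p-1)}{p-2}}x$, and
$$\mathfrak V_t-\nabla\cdot\A(\nabla\mathfrak V)=\tfrac2{p-2}\,t^{-\frac p{p-2}}|x|^{p'}\ge0.$$
As $t\to0+$ it tends to $+\infty$ locally uniformly in $\Rn$. It changes sign, as it must, since \cite{KLP} excludes non-negative examples in the whole space.

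\paragraph{Half-lines of infinities.} Let $1<p<2$, $\gamma=1/(2-p)$, $m=p\gamma$ and $c_0=m^p/\gamma$. The function $W_y=(c_0t)^\gamma|x-y|^{-m}$ has the form of the infinite point source solution, cf.\ \cite{GKM}. For $x\ne y$ and $t>0$,
$$\partial_tW_y-\nabla\cdot\A(\nabla W_y)=nm^{p-1}(c_0t)^{\gamma-1}|x-y|^{-m}>0.$$
Its truncations are constant near the axis $x=y$, so they are continuous weak supersolutions for $t>0$. Thus $W_y$ obeys the comparison principle. For any non-empty $A\subset\Rn$, so does
\begin{equation}\label{W}
W_A(x,t)=\inf_{y\in A}W_y(x,t)=\Bigl(\frac{c_0t}{\dist(x,A)^p}\Bigr)^{\frac1{2-p}},
\end{equation}
which is continuous with values in $(0,\infty]$.

Now let $n\ge2$, and let $A$ be a self-similar Cantor set of dimension $d\in(n-p,n)$. It has positive $p$-capacity. Hence $W_A$ is a $p$-superparabolic function that is infinite on a set of positive capacity. It is locally summable to every power $s<(2-p)\frac{n-d}p$, and this bound tends to $2-p$ as $d\to n-p$.

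\paragraph{Cantor sets of times.} In Theorem \ref{complete}, $S$ may be a Cantor set of positive length. Since $S\setminus S^-$ is countable, $v$ is then infinite on a set of positive volume. Moreover, $\Xi^\perp$ meets oblique hyperplanes in sets of positive area. The ``portions'' of hyperplanes in \cite[Proposition 4]{KLP} must therefore be read as relatively open ones, as they are in the proof given there.

\paragraph{Future open sets.} Every $G_\delta$ is a future $G_\delta$, but not conversely. An example is $\{x_0\}\times L$, where $L$ consists of the left endpoints of the gaps of a Cantor set.

For $z=(x,t)$, put $Q^+(z,r)=B(x,r)\times(t,t+r)$. For an open set $G\subset\R^{n+1}$, let
$$G^\perp=\{z:\ Q^+(z,r)\subset G\text{ for some }r>0\}.$$
This set is future open and contains $G$, and $(G_1\cap G_2)^\perp=G_1^\perp\cap G_2^\perp$. For a lower semicontinuous $v$,
\begin{equation}\label{gdelta}
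\Xi^\infty=\bigcap_k\{v>k\},\qquad\Xi^\perp=\Omega_T\cap\bigcap_k\{v>k\}^\perp.
\end{equation}
So the first set is a $G_\delta$ and the second a future $G_\delta$.

\begin{lemma}\label{topology}
If $G$ is open, then $G^\perp\setminus G$ lies in countably many time slices. Every future $G_\delta$ can be written as $\bigcap_jG_j^\perp$ with open sets $G_1\supset G_2\supset\cdots$.
\end{lemma}

\emph{Proof:} For a rational ball $B$, consider the times $t$ such that $B\times\{t\}\not\subset G$ but $B\times(t,t+r_t)\subset G$ for some $r_t>0$. The intervals $(t,t+r_t)$ are disjoint, so there are only countably many such times. This proves the first claim.

For the second it suffices to write a future open set $O$ as $G^\perp$. Let $U$ be its interior. Then $O\subset U^\perp$, and $U^\perp\setminus U$ lies in the slices of distinct times $s_1,s_2,\dots$. Choose $0<\varepsilon_l<1/l$ so that $s_m\notin(s_l,s_l+\varepsilon_l]$ for $m<l$, and set
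$$Z_l=\{x:(x,s_l)\notin O\}\times\{s_l+\varepsilon_l/i:\ i=1,2,\dots\},\qquad G=U\setminus\overline{\textstyle\bigcup_lZ_l}.$$
A point of $G^\perp\setminus O$ would lie in $U^\perp\setminus U$, and hence in some slice $t=s_l$. It would then be approached from the future by $Z_l$, which is impossible. Thus $G^\perp\subset O$.

Conversely, let $z=(x,t)$ and $B(x,r)\times[t,t+r)\subset O$. If $Z_l$ meets $Q^+(z,r)$, then $s_l<t<s_l+\varepsilon_l$. If $t=s_m$, this forces $l<m$. If $t$ is none of the $s_m$, then $z\in U$, and we may assume that $B(x,r)\times(t-r,t+r)\subset O$. Then $s_l\le t-r$, and so $l<1/r$. In either case only finitely many $Z_l$ meet $Q^+(z,r)$, and each of them has only finitely many time levels above $t$. For a smaller $r$ the open set $Q^+(z,r)$ misses every $Z_l$. Hence $z\in G^\perp$.\qed

\section{Summable functions}

A point of $\Xi^\downarrow$ need not lie in the level set $\{v>k\}$. It does lie in all sufficiently small translates of that set into the past. The next lemma shows that a sparse sequence of translates costs hardly more than one of them.

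\begin{lemma}\label{translates}
Let $w\ge0$ be bounded and lower semicontinuous, with $\nabla w\in L^p$. Let $F\in L^{p'}$ and $0\le g\in L^1$. Suppose that all three have compact support and that $w_t\ge\nabla\cdot F-g$ in the sense of distributions. Then
$$E=\{(x,t):\ w(x,t+h)>1\text{ for all small }h>0\}$$
satisfies $\capa E\le2(\|\nabla w\|_p+\|F\|_{p'}+\|g\|_1)$.
\end{lemma}

\emph{Proof:} Let $0<\varepsilon<1$. Put $w_j(x,t)=w(x,t+h_j)$ and define $F_j,g_j$ likewise, where $h_j\to0+$ so fast that
$$\|\nabla w_j-\nabla w\|_p+\|F_j-F\|_{p'}+\|g_j-g\|_1\le\varepsilon4^{-j}.$$
The open set $\bigcup_j\{w_j>1\}$ contains $E$. Let $K$ be a compact subset of it, covered by the terms with $j\le J$. Mollify all the functions with one and the same kernel, and keep the notation. The differential inequalities persist and the norms do not increase. By lower semicontinuity, $\max_{j\le J}w_j\ge1$ on $K$ if the kernel is narrow enough. Put
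$$D_j=\sum_{i=j}^J|\nabla w_i-\nabla w|,\qquad H_j=\sum_{i=j}^J|F_i-F|.$$
Both $\|D_j\|_p$ and $\|H_j\|_{p'}$ are at most $2\varepsilon4^{-j}$.

We now form a smooth maximum. Take smooth functions $\theta_j$, vanishing for $s\le0$, with
$$0\le\theta_j'\le1,\qquad0\le\theta_j''\le2^{j+2},\qquad\theta_j(s)\ge s-2^{-j-1}.$$
Start from $(\varphi_J,\tilde F_J,\tilde g_J)=(w_J,F_J,g_J)$ and define, for $j=J-1,\dots,1$,
\begin{gather*}
\varphi_j=w_j+\theta_j(\varphi_{j+1}-w_j),\qquad\tilde F_j=(1-\theta_j')F_j+\theta_j'\tilde F_{j+1},\\
\tilde g_j=\max\{g_j,\tilde g_{j+1}\}+2^{j+2}D_jH_j.
\end{gather*}
The derivatives of $\theta_j$ are evaluated at $\varphi_{j+1}-w_j$. At each point $\nabla\varphi_j$ is a convex combination of the $\nabla w_i$, $i\ge j$, and $\tilde F_j$ is one of the $F_i$, $i\ge j$. Hence $|\nabla\varphi_{j+1}-\nabla w_j|\le D_j$ and $|\tilde F_{j+1}-F_j|\le H_j$. By downward induction,
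\begin{align*}
\partial_t\varphi_j&\ge(1-\theta_j')\nabla\cdot F_j+\theta_j'\nabla\cdot\tilde F_{j+1}-\max\{g_j,\tilde g_{j+1}\}\\
&=\nabla\cdot\tilde F_j-\theta_j''\langle\nabla\varphi_{j+1}-\nabla w_j,\tilde F_{j+1}-F_j\rangle-\max\{g_j,\tilde g_{j+1}\}\\
&\ge\nabla\cdot\tilde F_j-\tilde g_j.
\end{align*}
Thus $(\varphi_1,\tilde F_1,\tilde g_1)$ is a triple, and $\varphi_1\ge\max_jw_j-\frac12\ge\frac12$ on $K$. Moreover, $|\nabla\varphi_1|\le|\nabla w|+D_1$, $|\tilde F_1|\le|F|+H_1$, and
$$\tilde g_1\le g+\sum_j|g_j-g|+\sum_j2^{j+2}D_jH_j.$$
The size is therefore at most $\|\nabla w\|_p+\|F\|_{p'}+\|g\|_1+C\varepsilon$, with an absolute constant $C$. Double the triple, take the supremum over $K$, and let $\varepsilon\to0$.\qed

\begin{thm}\label{small}
Let $v$ be $p$-superparabolic. Suppose that $v\in L^{p-1}_{loc}$ if $p\ge2$, and that $v\in L^{2-p}_{loc}$ if $p<2$. Then $\capa\Xi^\downarrow=0$.
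\end{thm}

\emph{Proof:} The claim is local, so we may assume that $v\ge1$. Let $\beta=1/p$ if $p\ge2$ and $\beta=p-1$ if $p<2$. In both cases $1+\beta\le\min\{p,p'\}$, and the right-hand side in Lemma \ref{cacc} is bounded in $k$. The functions $v_k^{-1-\beta}|\nabla v_k|^p$ therefore increase a.e.\ to some $f\in L^1_{loc}$. Now
$$k^{-1-\beta}|\nabla v_k|^p\le(v_k/k)^{1+\beta}f,$$
and $v_k/k\to0$ a.e. By dominated convergence,
\begin{equation}\label{littleo}
(k^{-p}+k^{-p'})|\nabla v_k|^p\to0\quad\text{in }L^1_{loc}.
\end{equation}
Let $0\le\zeta\in C_0^\infty(\Omega_T)$. Since $v_k$ is a weak supersolution, Lemma \ref{translates} applies to
$$w=\tfrac2k\zeta v_k,\qquad F=\tfrac2k\zeta\A(\nabla v_k),\qquad g=\tfrac2k\bigl(|\nabla v_k|^{p-1}|\nabla\zeta|+v_k|\zeta_t|\bigr).$$
By \eqref{littleo} and dominated convergence, $\|\nabla w\|_p+\|F\|_{p'}+\|g\|_1\to0$ as $k\to\infty$. For every $k$, the set $E$ of the lemma contains the part of $\Xi^\downarrow$ interior to $\{\zeta=1\}$. That part is thus a null set, and countably many such parts cover $\Xi^\downarrow$.\qed

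\medskip

Supercaloric functions are locally summable \cite{W}, so this proves Theorem \ref{shadows} for $p=2$.

\medskip

\emph{Proof of Theorem \ref{exponent}:} For $p<2$, use Theorem \ref{small} and the example following \eqref{W}. For $p>2$, a $p$-superparabolic function in $L^{p-2}_{loc}$ is of class $\mathfrak B$ by \cite{KL2}, so Theorem \ref{small} applies again. The separable solution $\mathfrak U(x)(t-t_0)^{-1/(p-2)}$ of \cite{KLP}, extended by zero for $t\le t_0$, shows the sharpness.\qed

\section{Prescribed infinities}

All our constructions come from one proposition, valid for $1<p<\infty$.

\begin{prop}\label{construction}
Let $\Pi=\Rn\times(a,b]$ with $a<b$ finite, and let $V\in C^1(\Rn\times(a,\infty))$ be a weak supersolution. Let $N$ be a null set and let $G_1\supset G_2\supset\cdots$ be open subsets of $\R^{n+1}$. There is a lower semicontinuous function $v\ge V$ on $\Pi$ with the following properties.
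\begin{enumerate}
\item[(a)] It is summable to every power over compact subsets of $\Pi$. It obeys the comparison principle in every bounded cylinder with closure in $\Pi$, the conclusion holding on the top as well.
\item[(b)] It is bounded on $K\setminus G_j$ for every $j$ and every compact $K\subset\Pi$.
\item[(c)] It is infinite at every point of $\Pi\cap\bigcap_jG_j$ that lies in $N$ or in the slice $t=b$.
\item[(d)] Every point of $N\cap\bigcap_jG_j^\perp$ with $a<t<b$ belongs to $\Xi^\perp$.
\end{enumerate}
\end{prop}

\emph{Proof:} \textsf{Step 1: the pieces.} Let $\Sigma_j$ be the countable set of times at which $G_j^\perp\setminus G_j$ has points (Lemma \ref{topology}). The \emph{boxes of level $j$} are the sets
$$D=B(y,2\rho)\times(s,s+2\rho)\subset G_j$$
with $y\in\mathbb Q^n$, $\rho\in\mathbb Q\cap(0,1]$ and $s\in(\mathbb Q\cup\Sigma_j)\cap(a,b)$. We write $D'=B(y,\rho)\times(s,s+\rho)$. Note that the bottoms of $D$ and $D'$ are at the same time. Every point of $G_j\cap\Pi$ lies in some $D'$ of level $j$. Every point of $G_j^\perp\setminus G_j$ with $a<t<b$ lies on the bottom $B(y,\rho)\times\{s\}$ of one.

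Enumerate the pairs (box, level) as $(D_i,k_i)$, $i\ge1$, and put
$$\varepsilon_i=2^{-i-k_i}\rho_i^{\,\nu}.$$
The exponent $\nu=\nu(n,p)>0$ is specified in Step 4.

For each $i$ there is an open set $U_i\supset N\cup\{t=b\}$ with the following property. For every compact $K\subset U_i\cap D_i'$ there are smooth $\varphi_i\ge0$ and $F_i$ and a continuous $g_i\ge0$ that satisfy \eqref{triple} in $\Pi$, with $\varphi_i\ge k_i$ on $K\cap\Pi$ and
\begin{multline}\label{piece}
\|\varphi_i\|_1+\|\nabla\varphi_i\|_p+\|F_i\|_{p'}+\|g_i\|_1\\
+\iint_\Pi\bigl(|\nabla V|^{p-1}|\nabla\varphi_i|+|\nabla V||F_i|\bigr)\le\varepsilon_i,
\end{multline}
the norms being taken over $\Pi$.

To see this, let $0<2\delta<b-s_i$ and $U_i=U\cup\{t>b-\delta\}$, where $U\supset N$ is open and $\capa U<\delta$. Take a triple of size less than $\delta$ for the compact set $K\cap\{t\le b-\delta\}$. Cut it off with a fixed non-negative $\zeta_i\in C_0^\infty(\Rn\times(a,\infty))$ that equals $1$ on $D_i'$. To its first component add $\chi_i(x)\omega(t)$. Here $0\le\chi_i\in C_0^\infty(\Rn)$ is fixed and equals $1$ on $B(y_i,\rho_i)$, while $\omega$ is smooth and non-decreasing, with $\omega=0$ for $t\le b-2\delta$ and $\omega=1$ for $t\ge b-\delta$. This preserves \eqref{triple}. Finally, multiply everything by $k_i$. Within $\Pi$ the supports lie in a compact set independent of $\delta$, on which $\nabla V$ is bounded. So the left-hand side of \eqref{piece} tends to zero with $\delta$, uniformly in $K$.

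\medskip

\textsf{Step 2: the function.} For large $m$, let $Q_m=B(0,m)\times(a+\frac1m,b)$. Choose continuous functions $\psi_{i,m}\ge0$ that increase with $m$ to the characteristic function of $U_i\cap D_i'$, and have compact support in
$$U_i\cap D_i'\cap\bigl(B(0,m)\times(a+\tfrac1m,\infty)\bigr).$$
Put $\psi_m=\max_{i\le m}k_i\psi_{i,m}$, or $\psi_m=0$ if there are no boxes. Let $u_m$ solve the obstacle problem in $Q_m$ with the obstacle $V+\psi_m$. Then $u_m=V$ on $\partial_pQ_m$, and $u_m\le u_{m+1}$ on $\overline{Q_m}$ by minimality.

The limit $v=\lim u_m$ is lower semicontinuous on $\Pi$. It satisfies $v\ge V$, and $v\ge V+k_i$ in $U_i\cap D_i'\cap\Pi$. This gives (c) and (d). If $h\le v$ on the parabolic boundary of a cylinder as in (a), then by compactness $h-\varepsilon\le u_m$ there for large $m$. For a $p$-parabolic $h$ this inequality extends to the closed cylinder. Thus the comparison principle in (a) holds.

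It remains to bound the $u_m$. Fix $m$, and for $i\le m$ let $(\varphi_i,F_i,g_i)$ belong to the support of $\psi_{i,m}$. Given a set $I$ of such indices, denote the sums over $I$ by $(\Phi,F,g)$. They satisfy \eqref{triple} in $\Pi$. Since $\sum\varepsilon_i\le1$, \eqref{piece} gives
\begin{equation}\label{sum}
\iint_\Pi\bigl(\Phi+|\nabla\Phi|^p+|F|^{p'}+g+|\nabla V|^{p-1}|\nabla\Phi|+|\nabla V||F|\bigr)\le\sum_{i\in I}\varepsilon_i.
\end{equation}
In the spirit of Kilpel\"ainen and Mal\'y \cite{KM}, we use bounded test functions, built from
$$\theta(s)=\frac{s_+}{1+s_+},\qquad\Theta(s)=\int_0^s\theta.$$
Note that $0\le\theta\le1$, $0\le\theta'\le1$ and $\theta^2\le2\Theta$.

\medskip

\textsf{Step 3: a global estimate.} For vectors $\xi,\beta,\zeta,F$ we have
\begin{multline}\label{algebra}
\langle\A(\xi)-\A(\beta)-F,\ \xi-\beta-\zeta\rangle\\
\ge-C\bigl(|\zeta|^p+|F|^{p'}+|\beta|^{p-1}|\zeta|+|\beta||F|\bigr).
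\end{multline}
Indeed, let $\mu=|\beta|+|\zeta|+|F|^{1/(p-1)}$. If $|\xi|\ge C(p)\mu$, the left-hand side is non-negative. Otherwise, discard $\langle\A(\xi)-\A(\beta),\xi-\beta\rangle\ge0$. The rest is at least $-C(\mu^{p-1}|\zeta|+\mu|F|)$, and Young's inequality gives \eqref{algebra}.

Let $J\ge1$ be an integer and $I=\{i\le m:k_i\ge J\}$. The right-hand side of \eqref{sum} is at most $2^{-J}$, and $\psi_m\le J-1+\Phi$. The continuous function $u=u_m-V-\Phi-J$ is at most $-1$ on $\partial_pQ_m$. In the open set $\{u>-1\}$, $u_m$ lies strictly above its obstacle, so that
$$u_t\le\nabla\cdot\bigl(\A(\nabla u_m)-\A(\nabla V)-F\bigr)+g$$
weakly there. We may therefore test with $\theta(u)$. By \eqref{algebra} and \eqref{sum},
\begin{align*}
\int\Theta(u(x,\tau))\dif x&\le\iint_{t<\tau}\Bigl(g-\theta'(u)\langle\A(\nabla u_m)-\A(\nabla V)-F,\nabla u\rangle\Bigr)\\
&\le C2^{-J}
\end{align*}
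for $\tau<b$. Hence $|\{u\ge1\}|+|\{\Phi\ge1\}|\le C2^{-J}$ in $Q_m$, and consequently
\begin{equation}\label{global}
|Q_m\cap\{u_m>V+J+2\}|\le C2^{-J},
\end{equation}
with $C$ independent of $m$ and $J$. The same bound follows for $v$. This completes (a).

\medskip

\textsf{Step 4: the bound outside $G_j$.} Let $K\subset\Pi$ be compact and $z_0=(x_0,t_0)\in K\setminus G_j$. Put
$$P_l=B(x_0,r_l)\times(t_0-r_l,t_0),\qquad r_l=2^{-l}r_0.$$
Here $r_0\le1$ is so small that $P_0$ lies in a compact set $K'\subset\Pi$ independent of $z_0$. Let $m$ be so large that $K'\subset B(0,m)\times(a+\frac1m,b]$, and let $M=\max_{K'}|V|$. For an integer $J\ge j$, to be chosen below, set
$$\kappa_l=M+J+4-2^{1-l},\qquad Y_l=|P_l\cap\{u_m>\kappa_l\}|.$$
From now on the constants are independent of $m$, $l$, $J$ and $z_0$. By \eqref{global}, $Y_0\le C2^{-J}$.

Fix $l$, and let $I$ consist of those $i\le m$ for which $k_i\ge J$ and $D_i'$ meets $P_l$. For such an index,
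$$|x_0-y_i|<\rho_i+r_l,\qquad s_i<t_0<s_i+\rho_i+r_l.$$
But $z_0\notin D_i$, because $D_i\subset G_j$. It follows that $\rho_i<r_l$. This is the decisive point: the right-hand side of \eqref{sum} is now at most $2^{-J-l\nu}$.

In $P_l$ we have $\psi_m\le J-1+\Phi$. Hence $u=u_m-\Phi-\kappa_l$ satisfies
$$u_t\le\nabla\cdot X+g,\qquad X=\A(\nabla u+\nabla\Phi)-F,$$
weakly in $P_l\cap\{u>-1\}$. With $f=|\nabla\Phi|^p+|F|^{p'}$,
$$\langle X,\nabla u\rangle\ge c|\nabla u|^p-Cf,\qquad|X|\le C\bigl(|\nabla u|^{p-1}+f^{1/p'}\bigr).$$
Let $0\le\eta\le1$ vanish near $\partial_pP_l$, equal $1$ on $P_{l+1}$, and satisfy $|\nabla\eta|+|\eta_t|\le C2^l$. Test with $\theta(u)\eta^p$. Where $u>0$, Young's inequality gives
$$|\nabla u|^{p-1}\eta^{p-1}|\nabla\eta|\le\varepsilon\theta'(u)|\nabla u|^p\eta^p+C_\varepsilon(1+u)^{2(p-1)}|\nabla\eta|^p.$$
After absorbing the first term, we obtain
\begin{multline*}
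\sup_t\int\Theta(u)\eta^p\dif x+\iint_{P_l}\theta'(u)|\nabla u|^p\eta^p\\
\le C2^{lp}\iint_{P_l\cap\{u>0\}}(1+u)^{2p}+C2^{-J-l\nu}.
\end{multline*}
Put $\alpha=\frac p{2n}$ and define $\sigma\in(0,1)$ by $(1-\sigma)(1+\frac pn)=1+\alpha$. We have $u\le v$ and $\{u>0\}\subset\{u_m>\kappa_l\}$. By (a) and H\"older's inequality, the last integral is at most $CY_l^{1-\sigma}$. Thus $w=\eta\theta(u)$ and $q=\max\{p,2\}$ satisfy
$$\sup_t\int w^q\dif x+\iint_{P_l}|\nabla w|^p\le C\bigl(2^{lp}Y_l^{1-\sigma}+2^{-J-l\nu}\bigr).$$
At a point of $P_{l+1}\cap\{u_m>\kappa_{l+1}\}$, either $\Phi>2^{-l-1}$ or $w\ge2^{-l-2}$. Chebyshev's inequality, \eqref{sum} and \eqref{sobolev} yield
\begin{equation}\label{iteration}
Y_{l+1}\le C_*\Lambda^l\bigl(Y_l^{1+\alpha}+2^{-J-l\nu}\bigr),
\end{equation}
where $\Lambda=2^{p+\frac{pq}n+p(1+\frac pn)}$ depends only on $n$ and $p$.

Fix $0<\lambda\le2^{-n-2}$ with $\Lambda\lambda^\alpha\le1$. The exponent $\nu$ of Step 1 is chosen so that $\Lambda2^{-\nu}\le\lambda$. Next take $Y>0$ with $C_*Y^\alpha\le\lambda/2$. Finally, take $J$ so large that $Y_0\le Y$ and $C_*2^{-J}\le Y\lambda/2$. Then \eqref{iteration} gives $Y_l\le Y\lambda^l$ by induction. Letting $m\to\infty$, we find that
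$$|P_l\cap\{v>M+J+4\}|\le Y\lambda^l<|P_l|$$
for all large $l$. So $z_0$ is a limit of points where $v\le M+J+4$, and by lower semicontinuity $v(z_0)\le M+J+4$. This proves (b).\qed

\medskip

Property (b) implies that the function just constructed satisfies
\begin{equation}\label{nomore}
\{v=\infty\}\subset\bigcap_jG_j,\qquad\Xi^\perp\subset\bigcap_jG_j^\perp.
\end{equation}
For the second inclusion, note that a point outside $G_j^\perp$ is approached from the future by points outside $G_j$.

\medskip

\emph{Proof of Theorem \ref{prescribed}:} Use Proposition \ref{construction} and \eqref{nomore} with $(a,b)=(0,T)$, $V=0$ and $N=E$. For (i), take $G_j=\R^{n+1}$. For (ii), write $E=\bigcap G_j$. For (iii), write $E=\bigcap G_j^\perp$ by Lemma \ref{topology}. For (iv), take $G_j=\{\dist(\cdot,E)<1/j\}$; then $v$ is locally bounded in $\Omega_T\setminus E$.\qed

\medskip

\emph{Remark:} We can now identify our null sets. Let $\Omega$ be a ball. Suppose that a compact set $K\subset\Omega_T$ has small variational capacity in the sense of \cite{MS}. Then there is $\phi\in C_0^\infty(\Omega\times\R)$ with $\phi\ge\chi_K$ and $\phi_t=\nabla\cdot F$ in $\Omega_T$, where $\|\nabla\phi\|_{L^p(\Omega_T)}$ and $\|F\|_{L^{p'}(\Omega_T)}$ are small. For a fixed cut-off function $\zeta$, Lemma \ref{translates} applies to $2\zeta\phi$, $2\zeta F$ and $2|F||\nabla\zeta|+2\phi|\zeta_t|$. So sets of variational capacity zero are null sets. Conversely, a null set lies in $\Xi^\infty$ for a function that is locally summable to every power. Its variational capacity is then zero by \cite[Theorem 1.3]{MS}.

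\section{Class $\mathfrak M$}

In this section $p>2$. Given a $p$-superparabolic function, let
$$S=\{t\in(0,T):\ \Omega\times\{t\}\subset\Xi^\perp\}.$$

\begin{lemma}\label{times}
The set $S$ is relatively closed and nowhere dense, $\Omega\times S^-\subset\Xi^\infty$, and $\Xi^\downarrow\setminus(\Omega\times S)$ is a null set.
\end{lemma}

\emph{Proof:} Let $t_l\in S$ tend to $t_0\in(0,T)$, and let $B\Subset\Omega$ be a ball. After adding a constant, $v\ge0$ on $\overline B$ for all times near $t_0$. By \eqref{giant},
$$v(x,t)\ge\mathfrak U(x)(t-t_l)^{-\frac1{p-2}}$$
for large $l$ and for $t>t_l$ near $t_0$. Letting $l\to\infty$ with $t>t_0$ fixed, we see that $t_0\in S$. If $t_l<t_0$, we may take $t=t_0$, and then $v(x,t_0)=\infty$. In particular $S$ contains no interval, since $v$ is finite in a dense set.

Let $(a,b)$ be one of the countably many components of $(0,T)\setminus S$. By Lemma \ref{klp}, $v$ is of class $\mathfrak B$ in $\Omega\times(a,b)$. Theorem \ref{small} applies there.\qed

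\medskip

Class $\mathfrak B$ means that $S=\emptyset$, and a whole slice has positive capacity. So Lemma \ref{times} proves Theorem \ref{shadows} for $p>2$.

\medskip

\emph{Proof of Theorem \ref{complete}:} The necessity follows from Lemma \ref{times} and \eqref{gdelta}. The sufficiency for $S=\emptyset$ is Theorem \ref{prescribed}.

In general, write $E=\bigcap G_j^\perp$ in case (i) and $E=\bigcap G_j$ in case (ii), with decreasing open sets $G_j$. For each component $(a,b)$ of $(0,T)\setminus S$, apply Proposition \ref{construction} with these sets, the given $N$, and $V(x,t)=\mathfrak V(x,t-a)$ from \eqref{V}. This defines $v$ at the times in $(a,b]$. The remaining times in $(0,T)$ are exactly those of $S^-$, and there we put $v=\infty$. Since $S$ is nowhere dense, $v$ is finite in a dense set.

Given $R$ and $k$, choose $\delta>0$ so that $\mathfrak V\ge k$ for $|x|\le R$ and $0<t\le\delta$. Then
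\begin{equation}\label{large}
v(x,t)\ge k\quad\text{if }|x|\le R\text{ and }t\notin\bigcup_{b-a>\delta}(a+\delta,b].
\end{equation}
The union is finite. It misses $(t_0,t_0+\delta)$ if $t_0\in S$, and it misses a whole neighbourhood of $t_0$ if $t_0\in S^-$. Hence $\Omega\times S\subset\Xi^\perp$, and $v$ is lower semicontinuous.

To check the comparison principle, let $h\le v$ on the parabolic boundary of $D\times(t_1,t_2)$, as in Definition \ref{super}. Take $k=\max h$ and $R$ with $D\subset B(0,R)$. By \eqref{large}, only the cylinders
$$D\times\bigl(\max\{t_1,a+\delta\},\ \min\{t_2,b\}\bigr)$$
and their tops have to be considered. On the parabolic boundary of each of them $h\le v$, either by assumption or by \eqref{large}. Proposition \ref{construction}(a) gives $h\le v$ inside and on the top. Thus $v$ is $p$-superparabolic.

In case (i), property (d) and \eqref{nomore} show that $\Xi^\perp$ and $E$ agree over each interval $(a,b)$. Both sets contain $\Omega\times S$. In case (ii), property (c) and \eqref{nomore} show that $\Xi^\infty$ and $E$ agree over each $(a,b]\cap(0,T)$. Both sets contain $\Omega\times S^-$.\qed

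\section{Fast diffusion}

It remains to prove Theorem \ref{shadows}(ii), so let $1<p<2$. Suppose that $v$ drops to a bounded value on each vertical line over a set $A$, at nearly the same time. We shall show that $\min\{v,W_A\}$ is summable to the power $2-p$ at earlier times, although $v$ itself need not be. The two functions agree over $A$.

\medskip

\emph{Proof of Theorem \ref{shadows}(ii):} \textsf{Reduction.} We must show that
$$N=\{(x,t)\in\Xi^\downarrow:\ v(x,s)<\infty\text{ for some }s\in(t,T)\}$$
is a null set. Exhausting $\Omega_T$ by smaller cylinders and adding constants, we may assume that $v\ge0$. Fix a rational ball $B$ with $2B\Subset\Omega$ and rational times $0<t_1<t_2<T$. A number $\alpha\in(0,\frac12)$, depending only on $n$, $p$, $T$ and $t_2-t_1$, will be chosen at the end. Let $\delta,\eta$ correspond to it in Lemma \ref{expansion}. With $c_0$ from \eqref{W}, put
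$$\tau=\tfrac14\min\{\delta c_0T,\ t_2-t_1\}.$$
For $s_0\in\{t_2,t_2+\tau,t_2+2\tau,\dots\}$ and a positive integer $M$, let
$$A=\{y\in B:\ v(y,s)\le M\text{ for some }s\in[s_0,s_0+\tau],\ s<T\}.$$
The countably many sets $\Xi^\downarrow\cap(A\times(0,t_1))$ so obtained cover $N$. Fix one of them, with $A\ne\emptyset$. The function $\tilde v=\min\{v,W_A\}$ is $p$-superparabolic and equals $v$ on $A\times(0,T)$. By Theorem \ref{small}, it suffices to prove that
\begin{equation}\label{goal}
\sup_{0<t'<t_1}\int_B\tilde v(x,t')^{2-p}\dif x<\infty.
\end{equation}

\textsf{An auxiliary solution.} Fix $0<t'<t_1$ and $f\in C_0^\infty(2B)$ with $0\le f\le\tilde v(\cdot,t')$. Let $u$ be the $p$-parabolic function in $2B\times(t',\infty)$ with initial values $f$ and zero lateral values. By comparison, $0\le u\le\tilde v$ for $t<T$. Take $\zeta\in C_0^\infty(2B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\frac32B$, and set
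$$m(t)=\int\zeta^p(1+u)^{2-p}\dif x,\qquad e(t)=\int\zeta^p|\nabla\log(1+u)|^p\dif x.$$
The function $m$ is continuous for $t\ge t'$. The test function $\zeta^p(1+u)^{1-p}$ shows that it is locally absolutely continuous for $t>t'$, with
$$\frac{m'}{2-p}=(p-1)e-p\int\zeta^{p-1}(1+u)^{1-p}\langle\A(\nabla u),\nabla\zeta\rangle\dif x.$$
By Young's inequality,
\begin{equation}\label{log}
0\le e(t)\le C(p)\,m'(t)+C_\zeta\quad\text{for a.e. }t>t'.
\end{equation}

We bound $m'$ by the scaling argument of B\'enilan and Crandall \cite{BC}. For $\lambda>1$, the function $\lambda^{-1/(2-p)}u(x,t'+\lambda(t-t'))$ is a solution with smaller initial values, so it does not exceed $u$. Therefore $m(t'+\lambda(t-t'))\le\lambda m(t)$, and so $m'(t)\le m(t)/(t-t')$ a.e. Since $s_0-2\tau-t'\ge(t_2-t_1)/2$, we can fix a time $t^*\in(s_0-2\tau,s_0-\tau)$ at which $u(\cdot,t^*)\in W^{1,p}_{loc}(2B)$ and
\begin{equation}\label{upper}
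e(t^*)\le\frac{C(p)}{t_2-t_1}\,m(t^*)+C_\zeta.
\end{equation}

\textsf{The high level sets are sparse.} For $L\ge1$, define $\rho$ by $\rho^p=c_0TL^{p-2}$. Since $u\le W_A$,
\begin{equation}\label{near}
\{u(\cdot,t^*)\ge L\}\subset\{\dist(\cdot,A)<\rho\}.
\end{equation}
We claim that there is $L_0\ge1$, independent of $f$ and $t'$, such that for $L\ge L_0$ and $y\in A$ we have $B(y,3\rho)\subset\frac32B$ and
\begin{equation}\label{sparse}
|\{u(\cdot,t^*)\ge L\}\cap B(y,3\rho)|<\alpha|B(y,3\rho)|.
\end{equation}
Indeed, for large $L$ both $B(y,3\rho)$ and $B(y,3c_n\rho)$ lie in $\frac32B$. Let $s$ belong to $y$ as in the definition of $A$, so that $\tau\le s-t^*\le3\tau$. Define $L'$ by $\delta(L')^{2-p}(3\rho)^p=s-t^*$, that is,
$$L'=L\Bigl(\frac{s-t^*}{3^p\delta c_0T}\Bigr)^{\frac1{2-p}}\le L.$$
If \eqref{sparse} fails, then Lemma \ref{expansion} at the level $L'$ gives
$$M\ge v(y,s)\ge u(y,s)\ge\eta L\Bigl(\frac\tau{3^p\delta c_0T}\Bigr)^{\frac1{2-p}}.$$
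This is false for large $L$, and the claim follows.

\textsf{Absorption.} Let $L\ge L_0$ and $w=\min\{(u(\cdot,t^*)/L-1)_+,1\}$. By \eqref{sparse}, $w$ vanishes outside a fraction $\alpha<\frac12$ of each ball $B(y,3\rho)$, $y\in A$. H\"older's inequality and the Sobolev--Poincar\'e inequality with the exponent $p\frac{n+1}n$ give
$$\int_{B(y,3\rho)}w^p\dif x\le C\alpha^{\frac1{n+1}}\rho^p\int_{B(y,3\rho)}|\nabla w|^p\dif x.$$
Let $y$ run through a maximal $\rho$-separated subset of $A$. These balls have bounded overlap, and they cover the sets in \eqref{near}. Summing over them, we obtain at the time $t^*$
$$L^{2-p}|\{u\ge2L\}|\le C\alpha^{\frac1{n+1}}T\int_{\{L<u<2L\}}\zeta^p|\nabla\log(1+u)|^p\dif x,$$
where $C=C(n,p)$. Now sum over $L=L_0,2L_0,4L_0,\dots$. The result is
$$m(t^*)\le(1+2L_0)^{2-p}|2B|+C(n,p)\,\alpha^{\frac1{n+1}}T\,e(t^*).$$
Insert \eqref{upper}. We choose $\alpha$, depending only on $n$, $p$, $T$ and $t_2-t_1$ as promised, so that the coefficient of $m(t^*)$ on the right is at most $\frac12$. Since $u$ is bounded, $m(t^*)$ is finite and can be absorbed. Thus $m(t^*)$ is bounded independently of $f$ and $t'$.

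By \eqref{log}, $m'$ is bounded from below by a constant that depends only on $p$ and $\zeta$. Hence
$$\int_Bf^{2-p}\dif x\le m(t')\le m(t^*)+CT$$
is bounded independently of $f$ and $t'$ too. As $\tilde v(\cdot,t')$ is lower semicontinuous, we may let $f$ increase to it in $2B$. This proves \eqref{goal}.\qed

\end{document}
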